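# Prime rings with PI rings of constants: arbitrary inner parts and a sharp bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite-dimensional restricted differential Lie algebra with quasi-Frobenius inner part act on a prime ring. Kharchenko, Keller and Rodríguez-Romo proved that the ring is GPI if the constants are PI, and PI if the constants are also semiprime. We prove a structure theorem that assumes nothing about the inner part and does not require semiprime constants. It gives a sharp bound on the PI-degree. It also determines exactly which inner parts, and which restricted Lie algebras over an algebraically closed field, force a prime ring with PI constants to be PI.

## 1. Introduction

We use the setting of [KKR]. Let $R$ be a prime ring of characteristic $p>0$, with symmetric Martindale ring of quotients $Q$ and extended centroid $C$. A derivation of $Q$ is *continuous* if it maps some nonzero ideal of $R$ into $R$. Let $L$ be a finite-dimensional $C$-space of continuous derivations, closed under commutators and $p$th powers. Write $Q^L$ for its constants and put $R^L=R\cap Q^L$.

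The *inner part* $B=B(L)$ is the $C$-subalgebra of $Q$ generated by
$$\mathfrak k=\{a\in Q:\operatorname{ad}a\in L\}.$$
It is finite-dimensional and $L$-stable [KKR, Lemmas 3.5, 3.6]. Put $d=\dim_C B$.

An *identity of degree $n$* means a multilinear identity
$$f=x_1\cdots x_n+\sum_{\sigma\ne1}\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(n)},\qquad \alpha_\sigma\in C.$$

### Previous results

Suppose that $R^L$ is PI. The strongest results I know in this generality are those of [KKR].

* If $B$ is quasi-Frobenius, then $R$ satisfies a nontrivial generalized polynomial identity, that is, $R$ is GPI (Theorem 7.1). Theorem 7.3, quoted in Section 2, weakens the hypothesis on $B$.
* If $B$ is quasi-Frobenius and $R^L$ is semiprime, then $R$ is PI (Theorem 8.1). Theorem 8.7 is a variant for direct sums of differentially simple algebras. Neither theorem bounds the PI-degree.

An example of L'vov, cited in [KKR], shows that $R$ need not be PI when $B$ is quasi-Frobenius.

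Special actions are treated by Smith [S] (the centralizer of one integral element), Montgomery and Smith [MS] (the centralizer of a separable subalgebra), and Chuang and Lee [CL] (one algebraic derivation).

For a finite-dimensional Hopf algebra $H$, Bahturin and Linchenko [BL] proved that PI invariants force every $H$-module algebra to be PI exactly when $H$ is semisimple. For pointed $H$ acting finitely of dimension $N$, Grzeszczuk and Hryniewicka [GH2] pass from an identity of degree $n$ on $R^H$ to one of degree $nN$ on $R$ (see also [GH1]). They assume that nonzero stable left ideals contain nonzero invariants, and that $R$ is either reduced, or semiprime with almost central invariants.

### New results

A *projective-injective module* will mean a **nonzero** finite-dimensional module that is both projective and injective. By duality, having one is a left-right symmetric property. A finite-dimensional algebra is *Nakayama* if its indecomposable projective left and right modules are uniserial. A star denotes the linear dual.

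**Theorem A.** *Suppose that $R^L$ satisfies an identity of degree $n$. Then there is an idempotent $\varepsilon\in Q^L$ such that:*

1. *$\varepsilon Q\varepsilon$ is zero or a central simple $C$-algebra of degree at most $d\lfloor n/2\rfloor$;*
2. *the factor algebra $\bar B=B(1-\varepsilon)$ of $B$ has no projective-injective module.*

**Corollary 1.** *Suppose that $R^L$ satisfies an identity of degree $n$, and put $r=d\lfloor n/2\rfloor$.*

1. *If $B$ is Nakayama, then $R$ is PI, of PI-degree at most $r$. More generally, this holds if $B/I$ has a projective-injective module for every proper $L$-stable ideal $I$.*
2. *If $B$ is quasi-Frobenius, then $R$ satisfies $\mathrm{St}_{2r}(sx_1,\dots,sx_{2r})s=0$ for every $s\in\operatorname{soc}B$. Here $\mathrm{St}$ is the standard polynomial.*

Part 1 applies, for example, to algebras of upper triangular matrices and to all self-injective Nakayama algebras. It also contains [KKR, Theorem 8.7], because finite-dimensional differentially simple algebras are quasi-Frobenius by Block's theorem [Bl].

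**Theorem B.** *If $R^L$ is also semiprime, then $\varepsilon$ can be chosen so that $\operatorname{Hom}_B(\bar B^*,B\oplus\bar B)=0$, both for left and for right modules. Consequently $R$ is PI, of PI-degree at most $d\lfloor n/2\rfloor$, in each of the following cases:*

1. *every simple left $B$-module, or every simple right $B$-module, embeds in $B$ (for example, $B$ is quasi-Frobenius, local or commutative);*
2. *the inner derivations in $L$ form a nilpotent Lie algebra.*

**The bound is attained for all $d\ge1$ and $n\ge2$.** Let $k$ be a field of characteristic $p$, let $B$ be $k^d$ or $k[t]/(t^d)$, and put $m=\lfloor n/2\rfloor$. Take $R=\operatorname{End}_k(B^m)=M_{dm}(k)$ and $L=\operatorname{ad}B$. Then $R^L=M_m(B)$ satisfies $\mathrm{St}_{2m}$. It is semiprime when $B=k^d$.

The next theorem gives the exact conditions on the inner part. A *realization* of a finite-dimensional $k$-algebra $\Lambda\neq0$ is a pair $(R,L)$ as above with $C=k$ and $B(L)\cong\Lambda$.

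**Theorem C.** *Let $k$ be a field of characteristic $p$.*

1. *Every realization of $\Lambda$ with PI constants is GPI if and only if $\Lambda$ has a projective-injective module.*
2. *Every realization of $\Lambda$ with PI constants is PI if and only if $\Lambda$ is Nakayama.*
3. *Let $k$ be perfect. Then $\Lambda$ has a non-PI realization with semiprime PI constants if and only if there are a nonzero factor algebra $\bar\Lambda$ and a finite-dimensional left $\Lambda$-module $M$, possibly zero, such that $M\oplus\bar\Lambda$ is faithful, $\operatorname{End}_\Lambda M$ is semisimple, and*
$$\operatorname{Hom}_\Lambda(\bar\Lambda^*,M\oplus\bar\Lambda)=0=\operatorname{Hom}_\Lambda(M,\bar\Lambda).$$

The "if" half of part 1 follows from [KKR, Theorem 7.3], which we use as an input.

Our last theorem is a counterpart of the Bahturin–Linchenko theorem for prime algebras. Its condition depends only on the acting Lie algebra.

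**Theorem D.** *Let $\mathfrak g$ be a finite-dimensional restricted Lie algebra over an algebraically closed field $k$. The following are equivalent.*

1. *For every restricted action of $\mathfrak g$ by derivations on a prime $k$-algebra $R$, if $R^{\mathfrak g}$ is PI then $R$ is PI.*
2. *For every such action, if $R^{\mathfrak g}$ is PI then $R$ is GPI.*
3. *The variety $\mathcal V(\mathfrak g)=\{y\in\mathfrak g:y^{[p]}=0\}$ has dimension at most $1$.*

*If these hold and $R^{\mathfrak g}$ satisfies an identity of degree $n$, then $R$ has PI-degree at most $p^{\dim\mathfrak g}\lfloor n/2\rfloor$.*

The operators $x\mapsto\sum a_ixb_i$ used below come from [KKR]. The main new step is to apply them to successive factor algebras of $B$, splitting off a constant idempotent each time. This is modelled on the Drozd–Kirichenko rejection of projective-injective modules. Higman's projectivity criterion and the classical staircase argument then bound the total rank of these idempotents.

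## 2. Quoted results

**(F1)** (Martindale [M]; see [BMM].) Let $a_i,b_i\in Q$. If $\sum a_ixb_i=0$ for all $x$ in a nonzero ideal of $R$ or of $Q$, then $\sum a_i\otimes b_i=0$ in $Q\otimes_CQ$.

**(F2)** (Kharchenko; see [KKR, Proposition 4.3].) Let $\mu$ be a continuous derivation that is not inner on $Q$. If $\sum a_i\mu(x)b_i+\sum a'_jxb'_j=0$ on $R$, with coefficients in $Q$, then $\sum a_i\otimes b_i=0$.

**(F3)** (Martindale's and Litoff's theorems; see [BMM].) If $R$ is GPI, the socle $S$ of $RC$ is nonzero, satisfies $S=S^2$, and lies in every nonzero ideal of $RC$. Every finite subset of $S$ lies in $gSg$ for some idempotent $g\in S$. For every nonzero idempotent $g\in S$, the algebra $gSg$ is finite-dimensional and central simple over $C$.

The socle $S$ is an ideal of $Q$. Indeed, let $q\in Q$ and choose a nonzero ideal $U$ of $R$ with $qU\subseteq R$. Then $qS\subseteq q(UC)S\subseteq S$, and the other side is symmetric. In particular $gSg=gQg$. Since $S=S^2$, it is $L$-stable.

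**(F4)** (Jacobson [J, Chapter IV, §8].) Let $D$ be an $m$-dimensional $C$-space of derivations of $C$, closed under commutators and $p$th powers, and let $F$ be its field of constants. Then $[C:F]=p^m$, and $C$ and $D$ generate the ring $\operatorname{End}_F C$.

**(F5)** ([KKR, Lemma 6.2 and Theorem 7.3].) Call a left ideal $\lambda$ and a right ideal $\rho$ of $B$ *conjugate* if $\lambda\cong\rho^*$.

* (a) Let $(a_i)$ and $(b_i)$ be dual bases of nonzero conjugate ideals $\lambda$ and $\rho$. Then $0\ne\theta(\sum a_ixb_i)\in R^L$ for some $x\in R$ and some $\theta$ in the ring of operators generated by $C$ and $L$.
* (b) Let $B_r$ be the sum of all right ideals conjugate to left ideals. If $R^L$ satisfies an identity of degree $n$ and $B_r^n\ne0$, then $R$ is GPI.

**(F6)** (Farnsteiner [F]; see also [FV].) Let $\mathfrak g$ be a finite-dimensional restricted Lie algebra over an algebraically closed field. Its restricted enveloping algebra $u(\mathfrak g)$ is Nakayama if and only if $\dim\mathcal V(\mathfrak g)\le1$.

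We use (F6) only for Theorem D.

## 3. Finite-dimensional algebras

Let $\Lambda$ be a finite-dimensional algebra over a field $k$. For a left module $X$ and a right module $Y$, put
$$\Omega(X,Y)=\Big\{\sum x_i\otimes y_i\in X\otimes_kY:\ \sum ax_i\otimes y_i=\sum x_i\otimes y_ia\ \text{ for all }a\in\Lambda\Big\}.$$
This construction commutes with direct sums in each variable. For finite-dimensional $X$ and $Y$,
$$\Omega(X,Y)\cong\operatorname{Hom}_\Lambda(Y^*,X)\cong\operatorname{Hom}_\Lambda(X^*,Y).\tag{1}$$

**Lemma 2.**

1. *If a factor algebra $\bar\Lambda$ has no projective-injective module, then*
$$\Omega(\Lambda,\bar\Lambda)\subseteq\operatorname{rad}\Lambda\otimes\bar\Lambda,\qquad \Omega(\bar\Lambda,\Lambda)\subseteq\bar\Lambda\otimes\operatorname{rad}\Lambda.$$
2. *If $\Lambda$ has a projective-injective module, there are nonzero idempotents $e,h$ with $\Lambda e\cong(h\Lambda)^*$. Dual bases $(a_i)$ of $\Lambda e$ and $(b_i)$ of $h\Lambda$ give an element $\sum a_i\otimes b_i\in\Omega(\Lambda,\Lambda)$.*

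*Proof.* 1. Suppose that the image of a left module map $\phi:\bar\Lambda^*\to\Lambda$ is not contained in the radical. This image is a non-nilpotent left ideal, so it contains an idempotent $e\ne0$. The map $\xi\mapsto\phi(\xi)e$ is onto $\Lambda e$ and therefore splits. Thus $\Lambda e$ is a direct summand of the injective $\bar\Lambda$-module $\bar\Lambda^*$. It is projective over $\Lambda$, hence over $\bar\Lambda$, which is a contradiction. By (1) this proves the first inclusion. The second is symmetric.

2. Let $P$ be an indecomposable projective-injective left module. Then $P\cong\Lambda e$ and $P^*\cong h\Lambda$ for suitable idempotents. The stated tensor corresponds to $\mathrm{id}_P$ under (1). ∎

The next lemma is a variant of a classical characterization of serial rings (compare [AF, §32]).

**Lemma 3.** *$\Lambda$ is Nakayama if and only if every nonzero factor algebra of $\Lambda$ has a projective-injective module.*

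*Proof.* Factor algebras of Nakayama algebras are Nakayama. Over a nonzero Nakayama algebra, take an indecomposable projective module $P$ of maximal length. Its injective hull is indecomposable, so it is the dual of an indecomposable projective module and is uniserial. The hull is therefore a quotient of an indecomposable projective module. By maximality of length, it equals $P$.

Conversely, let $X$ be a nonzero quotient of an indecomposable projective module. Then $X$ is indecomposable. An indecomposable projective-injective module over $\Lambda/\operatorname{ann}X$ embeds in some $X^m$ and is a direct summand of it. By Krull–Schmidt it is isomorphic to $X$. Hence $X$ has simple socle. A module of finite length whose nonzero quotients all have simple socle is uniserial. The same argument applies to right modules. ∎

## 4. The centralizer of the inner part

Let $A$ be the centralizer of $B$ in $Q$, and put $J=\operatorname{rad}B$. The algebra $A$ is $L$-stable and contains $Q^L$. Since $A$ commutes with $J$, the set $A\cap JQ$ is an ideal of $A$ whose $m$th power lies in $J^mQ$. Together with the symmetric argument, this gives:
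$$A\cap JQ\ \text{ and }\ A\cap QJ\ \text{ are nilpotent ideals of }A.\tag{2}$$

For $\omega=\sum a_i\otimes b_i\in Q\otimes_CQ$, write $\omega(x)=\sum a_ixb_i$. Let $X,Y\subseteq Q$ be $C$-subspaces with $BX\subseteq X$ and $YB\subseteq Y$, and let $Z$ be an ideal of $Q$. Put
$$T(X,Y;Z)=\operatorname{span}_C\{\omega(z):\omega\in\Omega(X,Y),\ z\in Z\}\subseteq A\cap Z.$$

**Lemma 4.** *If $X,Y,Z$ are $L$-stable, so is $T(X,Y;Z)$.*

*Proof.* For $\mu\in L$, the rule $\mu(x\otimes y)=\mu(x)\otimes y+x\otimes\mu(y)$ is well defined on $X\otimes_CY$, even if $\mu(C)\neq0$. Let $\omega\in\Omega(X,Y)$ and $b\in B$. Apply $\mu$ to $b\omega=\omega b$. Since $\mu(b)\in B$, we get $b\mu(\omega)=\mu(\omega)b$. Thus $\mu(\omega)\in\Omega(X,Y)$. Finally, $\mu(\omega(z))=(\mu\omega)(z)+\omega(\mu z)$. ∎

**Lemma 5.** *Let $\Lambda\subseteq Q$ be a finite-dimensional $C$-subalgebra, with its own identity element, that has a projective-injective module. Let $\omega$ be the tensor in Lemma 2(2). Let $g\in Q$ be an idempotent such that $a\mapsto gag$ is injective on $\Lambda$. Then $X=\omega(gQg)$ satisfies $X^m\ne0$ for all $m\geq1$.*

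*Proof.* Use the notation of Lemma 2(2). The elements of $X$ commute with $\Lambda$, and in particular with $h$.

Suppose that $gX^mh=0$, and let $u\in X^{m-1}h$, where $X^0=C$. Then
$$\sum(ga_ig)\,x\,(gb_iu)=0\qquad\text{for all }x\in Q.$$
The elements $ga_ig$ are linearly independent, so (F1) gives $gb_iu=0$ for all $i$. Since $h$ lies in the span of the $b_i$, we obtain $gu=ghu=0$. Thus $gX^{m-1}h=0$. Repeating the argument gives $gh=0$, contrary to $ghg\ne0$. ∎

**Proposition 6 (descent).** *Suppose that $R$ is GPI, and put $F=C\cap Q^L$.*

1. *Every $\mu\in L$ with $\mu(C)=0$ is inner.*
2. *We have $[C:F]<\infty$, and every $L$-stable $C$-subspace $X$ of $A\cap S$ is spanned over $C$ by $X\cap R^L$.*

*In particular, $A\cap S$ satisfies every multilinear identity of $R^L$.*

*Proof.* Let $g\in S$ be a nonzero idempotent and $\tau:gQg\to C$ a nonzero linear functional. Every linear endomorphism of the central simple algebra $gQg$ is a sum of two-sided multiplications. Hence for each $z\in gQg$ there is $\omega_z\in gQg\otimes_C gQg$ such that
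$$\omega_z(x)=\tau(gxg)\,z\qquad(x\in Q).\tag{3}$$

*Step 1: $C$-linear derivations.* Suppose that $\mu(C)=0$, and write $\omega_g=\sum a_i\otimes b_i\neq0$. Apply $\mu$ to (3) with $z=g$, and multiply by $g$ on both sides. Since $g\mu(g)g=0$, we get
$$\sum a_i\mu(x)b_i+\sum g\mu(a_i)xb_i+\sum a_ix\mu(b_i)g=0.$$
By (F2), $\mu$ is inner. This proves part 1. Such a derivation is induced by an element of $B$, so it vanishes on $A$.

*Step 2: descent to $Q^L$.* Choose $\mu_1,\dots,\mu_m\in L$ whose restrictions to $C$ form a basis of $L|_C$. By Step 1, their restrictions to $A$ span $L|_A$.

Let $\mathcal U$ be the ring of operators on $A$ generated by $C$ and $L$. We have $\mu c=c\mu+\mu(c)$, and $L$ is closed under commutators and $p$th powers. So $\mathcal U$ is spanned as a left $C$-space by the $p^m$ monomials $\mu_1^{i_1}\cdots\mu_m^{i_m}$ with $0\le i_j<p$.

By (F4), $[C:F]=p^m$ and restriction to $C$ maps $\mathcal U$ onto $\operatorname{End}_FC$. The latter has $C$-dimension $p^m$, so this map is an isomorphism. Hence the $\mathcal U$-module $X$ is a direct sum of copies of the simple module $C$. In each copy, the element corresponding to $1$ is killed by $L$. Thus $X$ is spanned by $X\cap Q^L$.

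*Step 3: clearing denominators.* Let $z\in X\cap Q^L$, and choose $g$ above so that $z\in gQg$. There is a nonzero ideal $U_0$ of $R$ such that $aU_0+U_0a\subseteq R$ for each of the finitely many coefficients $a$ of $\omega_g$ and $\omega_z$. Both operators then map $U=U_0^2$ into $R$.

By (F1), $c=\tau(gxg)\ne0$ for some $x\in U$. By (3), $cg$ and $cz$ belong to $R$. Therefore
$$c^pz=(cg)^{p-1}(cz)\in R.$$
As $c^p\in F$, this element lies in $X\cap R^L$. ∎

## 5. Proof of Theorem A

Let $f$ be the given identity of degree $n$.

If $B$ has a projective-injective module, then $B_r$ contains a nonzero idempotent by Lemma 2(2), and $R$ is GPI by (F5b). So if $R$ is not GPI, the theorem holds with $\varepsilon=0$. In that case put $t=0$ and $B_0=B$ for later use.

Now assume that $R$ is GPI. Call a sequence $e_1,\dots,e_t$ of nonzero orthogonal idempotents in $S\cap Q^L$ *admissible* if, with
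$$\eta_j=1-e_1-\dots-e_j,\qquad B_j=B\eta_j\qquad(0\le j\le t),$$
we have $e_{j+1}\in T(B_j,B_j;S)$ for $0\le j<t$. The empty sequence is admissible.

The $\eta_j$ are constants, so they commute with $B$. Thus $B_j$ is $L$-stable and $B_j\cong B/I_j$, where $I_j=\{b\in B:b\eta_j=0\}$. These ideals are $L$-stable, and $0=I_0\subseteq I_1\subseteq\dots\subseteq I_t$.

**Claim 1.** *If $B_t$ has a projective-injective module, the sequence can be extended.*

There is an idempotent $g\in S$ such that $a\mapsto gag$ is injective on $B_t$. To see this, choose $g$ so that the kernel has minimal dimension. If $a\ne0$ lies in the kernel, then $sas'\ne0$ for some $s,s'\in S$, since $Q$ is prime. An idempotent $g'\in S$ with $g,s,s'\in g'Qg'$ would then give a smaller kernel.

Put $T=T(B_t,B_t;S)$. It lies in $A\cap S\cap\eta_tQ\eta_t$, so its elements commute with $B_t$. Hence $y\,\omega(x)=\omega(yx)$ for $y\in T$ and $\omega\in\Omega(B_t,B_t)$. It follows that $T$ is closed under multiplication.

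By Lemma 5, $T$ contains a finite-dimensional subspace $X$ with $X^m\ne0$ for all $m$. By Lemma 4 and Proposition 6, $X$ lies in the $C$-span of a finite set $Y\subseteq T\cap R^L$.

Consider the $F$-span of the nonempty products of elements of $Y$. It is a non-nilpotent $F$-algebra contained in $T\cap Q^L$. It is finite-dimensional, by (F3) and $[C:F]<\infty$. It therefore contains a nonzero idempotent $e_{t+1}$. Since $e_{t+1}\in\eta_tQ\eta_t$, it is orthogonal to $e_1,\dots,e_t$. This proves Claim 1.

**Claim 2.** *Let $e_1,\dots,e_t$ be admissible, with $t\ge1$, and put $\varepsilon=e_1+\dots+e_t$. Then $E=\varepsilon Q\varepsilon$ has degree at most $d\lfloor n/2\rfloor$.*

Let $K$ be an algebraic closure of $C$, and write $E\otimes_CK=\operatorname{End}_KV$. The homomorphism $B\to E$, $b\mapsto b\varepsilon$, makes $V$ a module over $B_K=B\otimes_CK$. We have
$$\operatorname{End}_{B_K}V=(A\cap E)\otimes_CK.\tag{4}$$
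By Proposition 6, this algebra satisfies $f$.

Fix $j<t$ and put $e=e_{j+1}$. We show that $eV$ is projective over $B_j\otimes_C K$. Write $e=\sum_l\omega_l(x_l)$, with $\omega_l=\sum_i a_{li}\otimes b_{li}\in\Omega(B_j,B_j)$. Since $e$ commutes with $B_j$, we may replace each $x_l$ by $ex_le$. Consider the map
$$eV\longrightarrow B_j\otimes_C eV,\qquad v\longmapsto\sum_{l,i}a_{li}\otimes x_lb_{li}v.\tag{5}$$
The target is a free $B_j\otimes_C K$-module, with $B_j$ acting on the first factor and $K$ on the second. The map is a module homomorphism because each $\omega_l$ lies in $\Omega(B_j,B_j)$. Its composite with multiplication $B_j\otimes_C eV\to eV$ is the identity. So $eV$ is projective.

Since $V=\bigoplus_j e_{j+1}V$, it follows that $V$ is a direct sum of nonzero modules of the form $P/I_jP$. Here $P$ runs over representatives of the isomorphism classes of indecomposable projective $B_K$-modules.

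Fix $P$, and let $X_1,\dots,X_m$ be the summands belonging to $P$, listed with $j$ nondecreasing. Because the $I_j$ form a chain, there are surjections $\phi_i:X_i\to X_{i+1}$. Extend them by zero to endomorphisms of $V$, and let $\pi_i$ be the projection onto $X_i$. Consider the list of $2m-1$ endomorphisms
$$\pi_m,\ \phi_{m-1},\ \pi_{m-1},\ \dots,\ \phi_1,\ \pi_1.$$
Their product in this order is nonzero, while $yz=0$ whenever $y$ comes later in the list than $z$. If $n\le2m-1$, substituting the first $n$ terms into $f$ gives a nonzero value. This is impossible, so $m\le\lfloor n/2\rfloor$. Consequently
$$\deg E=\dim_KV\le\lfloor n/2\rfloor\sum_P\dim_KP\le\lfloor n/2\rfloor\,d.$$
This proves Claim 2.

Since $t\le\deg E$, admissible sequences have bounded length. Take one of maximal length, and let $\varepsilon$ be its sum. Claim 2 gives assertion 1 of Theorem A. Claim 1 gives assertion 2, with $\bar B=B_t$. ∎

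**Proof of Corollary 1.** Put $I=\{b\in B:b(1-\varepsilon)=0\}$. This is an $L$-stable ideal contained in $\varepsilon Q\varepsilon$, and $B/I\cong\bar B$.

1. The hypothesis, together with Lemma 3 in the Nakayama case, forces $I=B$. Thus $\varepsilon=1$, and $Q$ is central simple of degree at most $r$.

2. Let $e$ be a primitive idempotent of $B$. Then $Ie\ne0$, since otherwise $Be$ would be a projective-injective $B/I$-module. Hence $Ie$ contains the simple socle of $Be$. So $\operatorname{soc}B\subseteq I\subseteq\varepsilon Q\varepsilon$. For $s\in\operatorname{soc}B$, the Amitsur–Levitzki theorem now gives
$$\mathrm{St}_{2r}(sx_1,\dots,sx_{2r})s=\mathrm{St}_{2r}(sx_1\varepsilon,\dots,sx_{2r}\varepsilon)s=0.\qquad∎$$

## 6. Proof of Theorem B

Keep the idempotent $\varepsilon$ and the algebras $B=B_0,\dots,B_t=\bar B$ from Section 5. Assume that $R^L$ is semiprime. We prove that
$$\Omega(B_j,\bar B)=0=\Omega(\bar B,B_j)\qquad(0\le j\le t).\tag{6}$$
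By symmetry, it suffices to prove the first equality.

By (2), $R^L\cap JQ=0$. By Lemma 2(1) and the equality $\operatorname{rad}B_j=JB_j$, we have $T(B_j,\bar B;Q)\subseteq JQ$. Hence
$$T(B_j,\bar B;Q)\cap R^L=0.\tag{7}$$

Suppose first that $R$ is GPI. Lemma 4, Proposition 6 and (7) give $T(B_j,\bar B;S)=0$. Then (F1) gives $\Omega(B_j,\bar B)=0$.

Suppose next that $R$ is not GPI, so that $t=0$ and $\bar B=B$. If $\Omega(B,B)\ne0$, there is a nonzero left module map $B^*\to B$. The dual of its image embeds in the right module $B$, so $B$ has a pair of nonzero conjugate ideals. Now (F5a) and Lemma 4 contradict (7).

This proves (6). Taking $j=0$ and $j=t$ and using (1) gives the first assertion of Theorem B.

*Case 1.* If $\bar B\ne0$, then $\bar B^*$ has a simple quotient on the appropriate side, and this quotient embeds in $B$. This contradicts (6). Hence $\varepsilon=1$, and Theorem A gives the bound.

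*Case 2.* The Lie algebra $\mathfrak k$ is a central extension of $\operatorname{ad}\mathfrak k$, so it is nilpotent. Since $\mathfrak k$ generates $B$, each $\operatorname{ad}a$ with $a\in\mathfrak k$ is nilpotent on $B$. By Engel's theorem, each composition factor of the bimodule $B$ contains a nonzero element commuting with $B$. Such a factor is isomorphic to $B/\mathfrak m$ for a maximal ideal $\mathfrak m$.

Lift the primitive central idempotents of $B/J$ to orthogonal idempotents $u_i\in B$ with sum $1$. For $i\ne j$ we have $u_i(B/\mathfrak m)u_j=0$ for every $\mathfrak m$, and hence $u_iBu_j=0$. So $B$ is a direct product of algebras that each have only one simple module. Every simple module therefore embeds in $B$, and Case 1 applies. ∎

## 7. Proof of Theorem C

If $R$ has extended centroid $k$ and $\Lambda$ is a finite-dimensional unital subalgebra of $Q$, then $(R,\operatorname{ad}\Lambda)$ is a realization of $\Lambda$. Its ring of constants is the centralizer of $\Lambda$ in $R$.

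We use two constructions. The first is in the spirit of the Bergman–Kharchenko examples of small fixed rings built from free algebras.

**Lemma 7.** *If $\Lambda\ne0$ has no projective-injective module, then it has a non-GPI realization with PI constants.*

*Proof.* Note that $\dim\Lambda\ge2$. Take the free product
$$R=\Lambda*_kk[x]=\bigoplus_{m\ge0}\Lambda(x\Lambda)^m,\qquad \Lambda(x\Lambda)^m\cong\Lambda^{\otimes(m+1)}.$$
Under the product $u\circ v=uxv$, the space $R$ is the free nonunital algebra on a basis of $\Lambda$. In particular $R$ is prime, and $\dim_k uRu=\infty$ for every $u\ne0$.

We check that $C=k$. Let $0\ne c\in C$, and choose $0\ne u\in R$ with $v=cu\in R$. Then $u\circ y\circ v=v\circ y\circ u$ for every letter $y$. The leading words in the degree-lexicographic order therefore satisfy $\bar u y\bar v=\bar v y\bar u$ for every letter $y$. Since there are at least two letters, $\bar u$ and $\bar v$ have the same length, and so they are equal.

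Choose $\alpha\in k$ so that $\bar u$ does not occur in $(c-\alpha)u$. If $c-\alpha$ were nonzero, the same argument would show that this element has leading word $\bar u$. So $c=\alpha$. Thus $C=k$, and (F3) shows that $R$ is not GPI.

For $m\ge1$, the bimodule $\Lambda(x\Lambda)^m$ is a direct sum of copies of $\Lambda\otimes\Lambda$. By Lemma 2(1), its elements that commute with $\Lambda$ lie in $(\operatorname{rad}\Lambda)R$. By (2), the centralizer of $\Lambda$ in $R$ is therefore commutative modulo a nilpotent ideal. So it is PI. ∎

**Lemma 8.** *Let $\bar\Lambda\ne0$ be a factor algebra of $\Lambda$ with no projective-injective module. Let $M$ be a finite-dimensional left module such that $M\oplus\bar\Lambda$ is faithful. Then $\Lambda$ has a non-PI realization with PI constants. If the Hom spaces in Theorem C(3) vanish, its ring of constants is $k\times\operatorname{End}_\Lambda M$.*

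*Proof.* Let $V'$ and $W'$ be $\bigoplus_{i\ge1}\bar\Lambda$, regarded as a left and a right module respectively. For each $m\ge2$, choose an index $j(m)<m$ and a member $\tau_m$ of a fixed basis of $\bar\Lambda^*$. Do this so that every pair consisting of an index and a basis element occurs infinitely often. Define
$$\langle w,v\rangle=\sum_{m\ge2}\tau_m\big(w_mv_{j(m)}+w_{j(m)}v_m\big)\qquad(w\in W',\ v\in V').$$
Then $\langle wa,v\rangle=\langle w,av\rangle$ for $a\in\Lambda$.

This pairing is nondegenerate. Given $v\ne0$, choose $m$ beyond the support of $v$ with $\tau_m(v_{j(m)})\ne0$. If $w$ has entry $1$ in position $m$ and zeros elsewhere, then $\langle w,v\rangle\ne0$. The other side is symmetric.

Put $V=M\oplus V'$ and $W=M^*\oplus W'$, with the direct sum pairing. Then $R_0=V\otimes W$ is a simple, dense ring of finite-rank operators on the infinite-dimensional space $V$. The ring $R=k+R_0$ is prime and is not PI. Its extended centroid is $k$, because $gR_0g=kg$ for a rank-one idempotent $g\in R_0$.

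The algebra $\Lambda$ acts faithfully on $V$, and $R_0$ is an ideal of both prime rings $R$ and $\Lambda+R_0$. These rings therefore have the same symmetric ring of quotients. So $\Lambda\subseteq Q$, and we have a realization with $L=\operatorname{ad}\Lambda$. Its ring of constants is
$$\Gamma=k+\Gamma_0,\qquad \Gamma_0=\Omega(V,W).$$

Let $\pi\in\Gamma_0$ be the projection onto $M$, and put $\eta=1-\pi$. By Lemma 2(1), $\eta\Gamma_0\eta=\Omega(V',W')$ lies in $(\operatorname{rad}\Lambda)R_0$. By (2), $(\eta\Gamma_0\eta)^s=0$ for some $s$.

Let $N$ be the ideal of $\Gamma$ generated by $\eta\Gamma_0+\Gamma_0\eta$. Then $N\subseteq\Gamma_0\cap\Gamma\eta\Gamma$, so
$$N^{2s+1}\subseteq\Gamma(\eta\Gamma_0\eta)^s\Gamma=0.$$
The algebra $\Gamma/N$ is spanned by the images of $1$ and of $\pi\Gamma_0\pi=\operatorname{End}_\Lambda M$, so it is finite-dimensional. Hence $\Gamma$ is PI.

Finally, suppose that the Hom spaces vanish. By (1), the spaces $\Omega(M,W')$, $\Omega(V',M^*)$ and $\Omega(V',W')$ are zero. Thus $\Gamma_0=\operatorname{End}_\Lambda M$, and $\Gamma\cong k\times\operatorname{End}_\Lambda M$. ∎

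**Proof of Theorem C.** Part 1 follows from (F5b), Lemma 2(2) and Lemma 7. Part 2 follows from Corollary 1, Lemma 3, and Lemma 8 with $M=\Lambda$.

For the "if" half of part 3, note that $\operatorname{Hom}_\Lambda(\bar\Lambda^*,\bar\Lambda)=0$. By Lemma 2(2), $\bar\Lambda$ has no projective-injective module, so Lemma 8 applies.

Conversely, let $(R,L)$ be a non-PI realization with semiprime PI constants, and identify $\Lambda$ with $B$. Use the notation of Sections 5 and 6. Then $\varepsilon\ne1$. Take $\bar\Lambda=\bar B$ and $M=\varepsilon Q\varepsilon$. An element of $B$ that annihilates $M\oplus\bar B$ annihilates both $\varepsilon$ and $1-\varepsilon$, so this module is faithful. If $\varepsilon=0$, equation (6) finishes the proof. Assume that $\varepsilon\ne0$, so that $R$ is GPI.

The splitting (5), applied to $M$ in place of $V$, shows that $e_{j+1}M$ is a projective left $B_j$-module. Symmetrically, $Me_{j+1}$ is a projective right $B_j$-module. The reduced trace form gives $M^*\cong M$ as right $B$-modules. Hence (6) implies
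$$\Omega(M,\bar B)=\Omega(\bar B,M^*)=\Omega(\bar B,\bar B)=0.$$
By (1), these are the required vanishing conditions.

It remains to show that $\operatorname{End}_BM$ is semisimple. Since $C=k$ is perfect, $L$ kills $C$. By Proposition 6(1), $L$ then kills $A$. Let $N=\operatorname{rad}(\varepsilon A\varepsilon)$. Then $ANA$ is a nilpotent ideal of $A$ contained in $S$. It meets the semiprime ring $R^L$ in zero, so it is zero by Proposition 6(2). Thus $\varepsilon A\varepsilon$ is semisimple.

Since $k$ is perfect, (4) shows that $\operatorname{End}_{B_K}V$ is semisimple. The module $M\otimes_k K$ is a direct sum of copies of $V$. So $(\operatorname{End}_BM)\otimes_kK$ is semisimple, and hence so is $\operatorname{End}_BM$. ∎

## 8. Proof of Theorem D

The implication $1\Rightarrow2$ is clear.

**$2\Rightarrow3$.** Suppose that $\dim\mathcal V(\mathfrak g)>1$. By (F6) and Lemma 3, $u(\mathfrak g)$ has a nonzero factor algebra $\Lambda$ with no projective-injective module. Let $\mathfrak g$ act by inner derivations, through $\Lambda$, on the ring of Lemma 7. The constants form the centralizer of $\Lambda$, which is PI. The ring is not GPI.

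**$3\Rightarrow1$.** Extend the action to $Q$. The $C$-span $L$ of the image of $\mathfrak g$ is closed under commutators. It is closed under $p$th powers by Jacobson's formula for $(\mu+\nu)^p$ and Hochschild's formula $(c\mu)^p=c^p\mu^p+(c\mu)^{p-1}(c)\mu$. Also $R^L=R^{\mathfrak g}$.

Put $\mathfrak g_C=C\otimes_k\mathfrak g$, and define a left $C$-linear map
$$\psi:u(\mathfrak g_C)=C\otimes_ku(\mathfrak g)\to\operatorname{End}_kQ,\qquad\psi(c\otimes u)(q)=c\,(u\cdot q).$$
This map need not be multiplicative. However, if the operator $\psi(y)$ is $C$-linear, then $\psi(yz)=\psi(y)\psi(z)$ for all $z$, as one checks on $z=c\otimes u$. Inner derivations are $C$-linear. Therefore
$$\mathfrak h=\{(y,a)\in\mathfrak g_C\times Q:\psi(y)=\operatorname{ad}a\}$$
is a restricted Lie $C$-algebra under componentwise operations.

The first projection $\mathfrak h\to\mathfrak g_C$ has kernel $0\times C$, and the second projection has image $\mathfrak k$. Thus $B$ is a factor algebra of $u(\mathfrak h)$ in which $(0,1)$ maps to $1$. By the Poincaré–Birkhoff–Witt theorem, $d\le p^{\dim\mathfrak g}$.

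Extend scalars to an algebraic closure $K$ of $C$. Two points of $\mathcal V(\mathfrak h_K)$ with the same image in $\mathfrak g_K$ differ by a central element $c(0,1)$ with $c^p=0$, so they are equal. Hence the morphism $\mathcal V(\mathfrak h_K)\to\mathcal V(\mathfrak g_K)$ is injective, and
$$\dim\mathcal V(\mathfrak h_K)\le\dim\mathcal V(\mathfrak g_K)=\dim\mathcal V(\mathfrak g)\le1.$$
By (F6), $u(\mathfrak h_K)$ is Nakayama, and so is its factor algebra $B\otimes_CK$.

Let $\Lambda$ be a nonzero factor algebra of $B$. By Lemma 3, $\Lambda\otimes_C K$ has a projective-injective module. As a $\Lambda$-module, it is a summand of a free module and a summand of a direct sum of copies of $\Lambda^*$. It is therefore both projective and injective. A nonzero projective $\Lambda$-module has a finite-dimensional indecomposable summand, so $\Lambda$ has a projective-injective module.

Corollary 1(1) now shows that $R$ is PI, of PI-degree at most $p^{\dim\mathfrak g}\lfloor n/2\rfloor$. ∎

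## 9. Centralizers in arbitrary characteristic

**Corollary 9.** *Let $R$ be a prime ring of any characteristic, and let $B$ be a finite-dimensional unital $C$-subalgebra of $Q$. Then Theorems A and B and Corollary 1 hold for $L=\operatorname{ad}B$. In particular, if $B$ is Nakayama and its centralizer in $R$ satisfies an identity of degree $n$, then $R$ is PI, of PI-degree at most $\lfloor n/2\rfloor\dim_CB$.*

*Proof.* The characteristic entered those proofs only through Proposition 6 and (F5).

Here $Q^L=A$ and $F=C$. So Proposition 6 needs only Step 3 of its proof, where $cz$ already lies in $R^L$. Statement (F5a) holds with $\theta=1$, by (F1) and clearing denominators.

Statement (F5b) was used only to show that $R$ is GPI when $B$ has a projective-injective module. In that case take $\omega$ as in Lemma 2(2), and a nonzero ideal $U$ of $R$ with $\omega(U)\subseteq R$. Then $f(\omega(x_1),\dots,\omega(x_n))$ vanishes on $U$, and hence on $R$, since $U$ and $R$ satisfy the same generalized identities [BMM, Chapter 6]. If this generalized polynomial were trivial, its component $\omega(x_1)\cdots\omega(x_n)$ would be trivial too. That contradicts Lemma 5 with $g=1$. ∎
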